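\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{definition}[theorem]{\bf Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\red}{{\text{\rm red}}}
\newcommand{\mon}{\text{\rm mon}}
\newcommand{\eq}{\text{\rm eq}}

\numberwithin{equation}{section}

\begin{document}

\title{On catenary degrees of conductor submonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger, Yan, and Zhong proved that conductor submonoids of factorial monoids have catenary degree at most three. We remove the factoriality assumption. A conductor submonoid of an atomic monoid $F$ has catenary degree at most $\max \{3, 2 \omega (F)\}$, and the factor two is optimal. If $F$ is Krull with finite class group $G$, then the sharp bound $\mathsf D (G)+2$ holds. For factorial $F$ we show that all Betti elements are products of two atoms, and we settle the conjecture of the same authors on the finiteness of the monotone catenary degree (\cite[Conjecture 5.4]{GYZ}). It is true if $F$ has at most two non-associated primes, and false otherwise.
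\end{abstract}

\maketitle

\section{Introduction} \label{1}

A submonoid $H$ of a monoid $F$ is a conductor submonoid if the non-units of $H$ form a nonempty $s$-ideal of $F$. For free abelian $F$, such monoids were investigated by Baeth \cite{Ba} (when $F \setminus H$ is finite) and by Cisto, Garc\'ia-S\'anchez, and Llena \cite{CGL}. The notion is natural for arbitrary $F$. For instance, the maximal ideal $\mathfrak n$ of a local domain is also an ideal of the overring $(\mathfrak n : \mathfrak n)$, which need not be factorial. One would like to control the arithmetic of $H$ in terms of $F$ alone, uniformly in the ideal.

\smallskip
So far this has been achieved for factorial $F$. In \cite{CGL} it is shown that gap absorbing monoids have catenary degree at most four and that their Betti elements are products of at most three atoms. Two atoms are shown there to suffice in rank two and in one further family, and the authors report that they found no example requiring three. Geroldinger, Yan, and Zhong \cite[Theorems 3.8 and 5.1]{GYZ} proved that every conductor submonoid $H$ of a factorial monoid $F$ is gap absorbing and satisfies $\mathsf c (H) \le 3$. They conjectured that the monotone catenary degree $\mathsf c_{\mon} (H)$ is finite whenever $F_{\red}$ is finitely generated (\cite[Conjecture 5.4]{GYZ}).

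\smallskip
In this paper we extend the bound on the catenary degree to all atomic monoids $F$ with finite $\omega$-invariant, we sharpen it in the factorial case, and we determine the ranks for which the conjecture holds.

\smallskip
In Section \ref{3} we prove that
\[
\mathsf c (H) \le \max \{3, 2 \omega (F)\}
\]
(Theorem \ref{3.5}). The case $\omega (F)=1$ is \cite[Theorem 5.1]{GYZ}. The bound is attained for $\omega (F) \le 2$, and for every larger value it is best possible up to an additive constant of at most two (Example \ref{3.7}). For factorial $F$, the method also shows that every Betti element of $H$ is a product of two atoms (Theorem \ref{3.6}). Section \ref{4} deals with Krull monoids $F$ with finite class group $G$. Here we obtain
\[
\mathsf c (H) \le \mathsf D (G)+2 \,,
\]
and if all classes contain prime divisors, then equality holds for some $H$ precisely when $G$ is cyclic or an elementary $2$-group (Theorem \ref{4.4}). In Section \ref{5}, $F$ is factorial with $s$ non-associated primes. We show that all conductor submonoids containing powers of exactly $r$ of these primes have finite monotone catenary degree if and only if $r \in \{0, s-1, s\}$ (Theorem \ref{5.4}). Thus the conjecture holds for $s \le 2$ and fails for every $s \ge 3$.

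\section{Preliminaries} \label{2}

Our notation follows \cite{GHK, GYZ}. All monoids are commutative and cancellative. For a monoid $H$, we write $H^{\times}$, $H_{\red}$, and $\mathcal A (H)$ for its unit group, its reduced monoid, and its set of atoms. The free abelian monoid on a set $P$ is $\mathcal F (P)$. An element $x$ of a factorial monoid $F^{\times} \times \mathcal F (P)$ has length $|x| = \sum_{p \in P} \mathsf v_p (x)$.

\smallskip
\noindent
{\bf Arithmetic of monoids.} Let $\pi \colon \mathsf Z (H) = \mathcal F (\mathcal A (H_{\red})) \to H_{\red}$ be the factorization homomorphism. For $a \in H$, the symbols $\mathsf Z (a)$, $\mathsf Z_k (a)$, and $\mathsf L (a)$ stand for the set of factorizations, the set of factorizations of length $k$, and the length set of $a$. A BF-monoid is one whose length sets are all finite and nonempty. We use the usual metric
\[
\mathsf d (z,z') = \max \{|z|, |z'|\} - |\gcd (z,z')|
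\]
on $\mathsf Z (H)$. Distinct factorizations $z, z'$ of one element satisfy (\cite[Lemma 1.6.2]{GHK})
\begin{equation} \label{dist}
\mathsf d (z,z') \ge 2 + \bigl| |z|-|z'| \bigr| \,.
\end{equation}
For an atomic monoid $F$, let $\omega (F)$ be the least $N \in \N_0 \cup \{\infty\}$ such that an atom dividing a product of elements of $F$ always divides a subproduct with at most $N$ factors. If $F$ is not a group, then $\omega (F)=1$ if and only if $F$ is factorial. The invariant is finite for finitely generated monoids and for Krull monoids with finite class group.

\smallskip
\noindent
{\bf Chains of factorizations.} An {\it $N$-chain} is a finite sequence of factorizations of one element in which successive terms have distance at most $N$. It is {\it monotone} if the sequence of lengths is monotone. The {\it catenary degree} $\mathsf c (H)$ is the least $N \in \N_0 \cup \{\infty\}$ such that any two factorizations of any element are joined by an $N$-chain. Admitting only monotone chains, we get the {\it monotone catenary degree} $\mathsf c_{\mon} (H)$. If, in addition, only pairs of factorizations of equal length are considered, we get the {\it equal catenary degree} $\mathsf c_{\eq} (H)$.

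Consider the graph on $\mathsf Z (a)$ in which two factorizations are adjacent if they have an atom in common. Its connected components are the {\it $\mathcal R$-classes} of $a$, and $a$ is a {\it Betti element} if there are at least two of them. For an $\mathcal R$-class $R$ we set $\mu (R) = \min \{|z| \colon z \in R\}$. The next lemma is well known (\cite{CGLPR, Ph}). We include the argument because it will be used again.

\begin{lemma} \label{2.1}
Let $H$ be a {\rm BF}-monoid and $N \in \N_0$. If $\mu (R) \le N$ for all $\mathcal R$-classes $R$ of all Betti elements, then $\mathsf c (H) \le N$.
\end{lemma}

\begin{proof}
We join the factorizations of $a \in H$ by induction on $\max \mathsf L (a)$. If two of them share an atom, then we cancel this atom and apply the induction hypothesis. So any two members of one $\mathcal R$-class are joined by an $N$-chain. Shortest members of distinct $\mathcal R$-classes have distance at most $N$.
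\end{proof}

\noindent
{\bf Conductor submonoids.} We use \cite[Definition 3.3]{GYZ} without the requirement that $F$ be factorial.

\begin{definition} \label{2.2}
A submonoid $H$ of a monoid $F$ is a {\it conductor submonoid} if $\m = H \setminus H^{\times}$ is nonempty and $\m F = \m$.
\end{definition}

The letter $\m$ always has this meaning. Since $1 \notin \m$, we have $\m \cap F^{\times} = \emptyset$. The product sets $\m^k$, with $\m^0 = F$, form a descending chain of $s$-ideals of $F$. For $b \in F$ we set
\[
\nu (b) = \sup \{ k \in \N_0 \colon b \in \m^k \} \,.
\]
Then $\mathcal A (H) = \{ b \in F \colon \nu (b) = 1\}$, and $b \mid_F b'$ implies $\nu (b) \le \nu (b')$. The monoid $H_{\red}$ is a conductor submonoid of $F/H^{\times}$, and $(F/H^{\times})_{\red} \cong F_{\red}$. Hence we may assume in our proofs that $H$ is reduced. Unless stated otherwise, divisibility refers to $F$, whereas factorizations and length sets refer to $H$.

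\section{Conductor submonoids of atomic monoids} \label{3}

In Lemmas \ref{3.1}, \ref{3.3}, and \ref{3.4}, $F$ is an atomic monoid with $\omega = \omega (F) < \infty$, and $H \subset F$ is a reduced conductor submonoid.

\begin{lemma} \label{3.1}
We have $\nu (bq) \le \nu (b) + \omega$ for all $b \in F$ and $q \in \mathcal A (F) \cup F^{\times}$. In particular, $H$ is a {\rm BF}-monoid and $\nu (a) = \max \mathsf L (a)$ for all $a \in H$.
\end{lemma}

\begin{proof}
Let $bq = x_1 \cdots x_k$ with $k > \omega$ and $x_1, \ldots, x_k \in \m$. After renumbering, $q$ divides $x_1 \cdots x_{\omega}$, whence $b \in x_{\omega+1} \cdots x_k F \subset \m^{k-\omega}$. This is the inequality. As $\nu (1) = 0$ and $F$ is atomic, $\nu$ is finite on $F$. Finally, if $a \in \m$ is written as a product of $\nu (a)$ elements of $\m$, then all factors are atoms.
\end{proof}

Let $a \in H$ be a Betti element. For a divisor $x \in F$ of $a$ we write $\overline x = x^{-1}a$, and we set
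\[
X (a) = \{ x \in \m \colon x^{-1}a \in \m \} \,.
\]
If $x \in X (a)$, then $\mathsf Z (x) \mathsf Z (\overline x)$ is contained in a single $\mathcal R$-class of $a$, because the factorizations of $x$ and of $\overline x$ can be changed one after the other. We denote this class by $R (x)$. Every $\mathcal R$-class of $a$ has this form. The following observation will be used repeatedly.
\begin{equation} \label{sub}
\begin{gathered}
\text{If $a = x_1 \cdots x_n$ with $x_1, \ldots, x_n \in \m$, then all nonempty proper subproducts} \\
\text{lie in $X(a)$ and have the same $\mathcal R$-class.}
\end{gathered}
\end{equation}

\begin{definition} \label{3.2}
An $\mathcal R$-class $R$ of a Betti element $a$ is {\it separated} if, for all $x, y \in X (a)$ with $x \mid y$, we have $R (x) = R$ if and only if $R (y) = R$.
\end{definition}

\begin{lemma} \label{3.3}
Let $R$ be an $\mathcal R$-class of a Betti element $a$, and suppose that $R$ is not separated. Then there are $h, h' \in \mathcal A (H)$ and $q \in \mathcal A (F) \cup F^{\times}$ such that $a = hqh'$ and $R (h') = R \ne R (h)$. In particular,
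\[
\mu (R) \le 1 + \min \mathsf L (hq) \le \omega + 2 \,.
\]
\end{lemma}

\begin{proof}
There are $x, y \in X (a)$ with $x \mid y$ such that exactly one of $R(x)$ and $R(y)$ equals $R$. We write $y = x q_1 \cdots q_k$ with $q_1, \ldots, q_k \in \mathcal A (F) \cup F^{\times}$ and set $x_i = x q_1 \cdots q_i$ for $i \in [0,k]$. Since $x \mid x_i$ and $\overline y \mid \overline{x_i}$, all $x_i$ lie in $X (a)$. For some $i \in [1,k]$, exactly one of the classes $R (x_{i-1})$ and $R (x_i) = R (\overline{x_i})$ equals $R$. As $a = x_{i-1} q_i \overline{x_i}$, we obtain a decomposition $a = hqh'$ with $q = q_i$, $h, h' \in \m$, and $R (h') = R \ne R (h)$.

If $h = h_1h_2$ with $h_1, h_2 \in \m$, then $a = h_1 h_2 (qh') = h_1 (h_2q) h'$. By \eqref{sub} this gives $R (h) = R (h_1) = R (h')$, a contradiction. So $h$ is an atom, and by symmetry so is $h'$. The last assertion holds because $h' \, \mathsf Z (hq) \subset R$ and, by Lemma \ref{3.1}, $\nu (hq) \le 1 + \omega$.
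\end{proof}

For separated classes we use an extremal common divisor. An extremal choice of this kind, applied to greatest common divisors, also occurs in the proof of \cite[Theorem 5.1]{GYZ}.

\begin{lemma} \label{3.4}
If $R$ is a separated $\mathcal R$-class of a Betti element $a$, then $\mu (R) \le 2 \omega$.
\end{lemma}

\begin{proof}
We set $C = \{ x \in X (a) \colon R (x) = R \}$ and choose $y \in X (a) \setminus C$, say $y = q_1 \cdots q_m$ with $q_1, \ldots, q_m \in \mathcal A (F)$. Let $j \in [0,m]$ be maximal such that $e = q_1 \cdots q_j$ divides some $x \in C$. Since $R$ is separated, we have $j < m$. Moreover $e \notin \m$, for otherwise $e$ would be an element of $X (a)$ dividing both $x$ and $y$.

We write $x = e t_1 \cdots t_k$ with $t_1, \ldots, t_k \in \mathcal A (F) \cup F^{\times}$. Let $i \ge 1$ be minimal with $e t_1 \cdots t_i \in \m$. This element divides $x$, so it lies in $X (a)$ and hence in $C$. We replace $x$ by it, and Lemma \ref{3.1} yields $\nu (x) \le \omega$.

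Let $\overline x = u_1 \cdots u_{\ell}$ with $u_1, \ldots, u_{\ell} \in \mathcal A (H)$, and assume that $\ell > \omega$. The atom $q_{j+1}$ of $F$ divides
\[
e^{-1}a = (e^{-1}x) \, u_1 \cdots u_{\ell} \,,
\]
and by the definition of $\omega$ it still does so after one of $u_1, \ldots, u_{\ell}$, say $u_{\ell}$, is omitted. Thus $e q_{j+1}$ divides $\overline{u_{\ell}}$, which lies in $C$ by \eqref{sub}. This contradicts the maximality of $j$. Therefore $\mu (R) \le \nu (x) + \ell \le 2 \omega$.
\end{proof}

\begin{theorem} \label{3.5}
Let $F$ be an atomic monoid with $\omega (F) < \infty$. Then every conductor submonoid $H \subset F$ is a {\rm BF}-monoid with
\[
\mathsf c (H) \le \max \{ 3, 2 \omega (F) \} \,.
\]
\end{theorem}

\begin{proof}
Since $\omega (F) + 2 \le \max \{3, 2 \omega (F)\}$, this follows from Lemmas \ref{2.1}, \ref{3.1}, \ref{3.3}, and \ref{3.4}.
\end{proof}

Let $F$ be factorial. The bound $\mathsf c (H) \le 3$ allows steps in which three atoms are exchanged for three others. We show that such steps are never needed. For $F \cong \N_0^2$ this is proved in \cite[Section 8]{CGL}.

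\begin{theorem} \label{3.6}
Let $H$ be a conductor submonoid of a factorial monoid. Then every Betti element of $H$ is a product of two atoms. Any two factorizations of an element of $H$ are joined by a chain in which every step replaces two atoms by two or three atoms, or conversely.
\end{theorem}

\begin{proof}
We may assume that $H$ is reduced, and we have $\omega = 1$. Let $R$ be an $\mathcal R$-class of a Betti element $a$. If $R$ is separated, then $\mu (R) = 2$ by Lemma \ref{3.4}. Otherwise let $a = hqh'$ be as in Lemma \ref{3.3}. It suffices to show that $hq$ or $h'q$ is an atom of $H$. Assume that $hq = x_1x_2$ and $h'q = y_1y_2$ with $x_1, x_2, y_1, y_2 \in \m$. As $q$ is a prime or a unit of $F$, we may suppose that $q \mid y_2$, whence $y_1 \mid h'$. Applying \eqref{sub} to the decompositions
\[
a = x_1 \, x_2 \, h' = x_1 \, (x_2 y_1^{-1} h') \, y_1 = h \, y_1 \, y_2 \,,
\]
we get $R (h') = R (x_1) = R (y_1) = R (h)$, a contradiction.

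Thus every Betti element has a factorization of length two, and each of its $\mathcal R$-classes contains a factorization of length two or three. The induction in the proof of Lemma \ref{2.1} now gives the second assertion.
\end{proof}

The bound in Theorem \ref{3.5} is attained for $\omega (F) \in \{1,2\}$ (take $|G| \le 2$ in Theorem \ref{4.4}). For $\omega (F) \ge 3$ we have not determined the optimal bound exactly, but the following example shows that it is at least $2 \omega (F) - 2$.

\begin{example} \label{3.7}
Let $w \ge 3$, and let $F$ be the submonoid of $\N_0 \times \Z / (2^w-1) \Z$ generated by $q = (1,0)$ and the elements $u_i = (1, 2^i)$ for $i \in \Z / w \Z$. These generators are the atoms of $F$. In multiplicative notation we have
\[
q u_{i+1} = u_i^2 \quad \text{and} \quad q^w = u_0 \cdots u_{w-1} \,.
\]
Each integer in $[0, 2^w-2]$ is a sum of at most $w-1$ powers of two, so $F$ contains all pairs whose first coordinate is at least $w-1$. Hence every atom divides every product of $w$ non-units. In a shortest nonempty sum of powers of two that is divisible by $2^w-1$, the exponents are distinct modulo $w$, and therefore the sum has $w$ terms. It follows that no $u_i$ divides $y = q^{w-1}$. Altogether, $\omega (F) = w$.

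Let $H = \m \cup \{1\}$ with $\m = yF \cup u_0F \cup \ldots \cup u_{w-1}F$. By the displayed relations, every element of $\m \setminus \{y\}$ is a product of some of the $u_i$. Thus $\mathcal A (H) = \{y, u_0, \ldots, u_{w-1}\}$ and $\mathsf L (y^2) = \{2, 2w-2\}$. Now \eqref{dist} yields $\mathsf c (H) \ge 2w-2$.
\end{example}

\section{Conductor submonoids of Krull monoids} \label{4}

Let $F$ be a Krull monoid with finite class group $G$. By the theory of divisors (\cite[Chapter 2]{GHK}), there are a factorial monoid $\widetilde F = F^{\times} \times \mathcal F (P)$ and a homomorphism $\widetilde F \to G$, $x \mapsto [x]$, such that $F = \{ x \in \widetilde F \colon [x]=0 \}$. Here $P$ is the set of prime divisors. In particular, for elements of $F$, divisibility in $F$ and in $\widetilde F$ agree.

Let $\mathcal B (G)$ be the monoid of zero-sum sequences over $G$, and let $d = \mathsf D (G)$ be the Davenport constant, that is, the maximal length of a minimal zero-sum sequence. Every sequence of length $d$ over $G$ has a nonempty zero-sum subsequence. An atom of $F$ is a product of at most $d$ primes of $\widetilde F$, whence $\omega (F) \le d$. In the next two lemmas, $H \subset F$ is a reduced conductor submonoid.

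\begin{lemma} \label{4.1}
If $R$ is a separated $\mathcal R$-class of a Betti element $a \in H$, then $\mu (R) \le d+1$.
\end{lemma}

\begin{proof}
Let $C = \{ x \in X (a) \colon R (x) = R \}$ and fix $y \in X (a) \setminus C$. For $b, b' \in F$ we set
\[
\delta (b,b') = \sum_{p \in P} \max \{ \mathsf v_p (b) - \mathsf v_p (b'), 0 \} \,.
\]
We choose $x \in C$ such that the pair $\bigl( \delta (x,y), \delta (y,x) \bigr)$ is lexicographically minimal.

Assume that $x = x_1x_2$ with $x_1, x_2 \in \m$. Then $x_1, x_2 \in C$ by \eqref{sub}, and $\delta (x_2,y) \ge 1$ because $x_2 \nmid y$. Since $\delta (x_1,y) + \delta (x_2,y) \le \delta (x,y)$, this contradicts the choice of $x$. So $x$ is an atom of $H$.

Let $\overline x = u_1 \cdots u_{\ell}$ with $u_1, \ldots, u_{\ell} \in \mathcal A (H)$. We have to show that $\ell \le d$. The element
\[
y' = \prod_{p \in P} p^{\max \{ \mathsf v_p (y) - \mathsf v_p (x), 0 \}}
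\]
satisfies $y \mid xy'$ and $y' \mid \overline x$ in $\widetilde F$. Hence $y' = y_1 \cdots y_{\ell}$, where $y_i \in \mathcal F (P)$ divides $u_i$ in $\widetilde F$. If some $y_i$ were equal to $1$, then $y$ would divide $\overline{u_i} \in C$, which is impossible since $R$ is separated. So $y_i \ne 1$ for all $i \in [1, \ell]$.

Assume that $\ell > d$. Then there is a nonempty set $A \subset [1,d]$ such that $t = \prod_{i \in A} y_i \in F$. We have $xt \in \m$ and $\overline{xt} \in u_{\ell} F \subset \m$. Thus $xt$ lies in $X (a)$, and hence in $C$. As $t \ne 1$ divides $y'$, we have $\delta (xt,y) = \delta (x,y)$ and $\delta (y,xt) < \delta (y,x)$, a contradiction.
\end{proof}

\begin{lemma} \label{4.2}
Suppose that $d \ge 3$ and that there are $h \in \mathcal A (H)$ and $q \in \mathcal A (F)$ with $\min \mathsf L (hq) \ge d+1$. Then $\{2,d\}$ is a length set of $\mathcal B (G)$.
\end{lemma}

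\begin{proof}
By Lemma \ref{3.1} we have $\mathsf L (hq) = \{d+1\}$. In a factorization of $hq$, the element $q$ divides the product of $d$ of the atoms. Hence there is a decomposition
\[
h = u_0 r \quad \text{with} \quad u_0 \in \m, \ r \in F, \ \text{and} \ qr \in \m \,.
\]
We choose one with $|r|$ minimal. Since $h$ is an atom, $u_0$ is an atom and $r \notin \m$. It follows that $qr = u_1 \cdots u_d$ with $u_1, \ldots, u_d \in \mathcal A (H)$. In $\widetilde F$ we can write $q = p_1 \cdots p_d$ and $r = r_1 \cdots r_d$ such that $u_i = p_i r_i$ for all $i \in [1,d]$. No $p_i$ is a unit, because $r \notin \m$. As $|q| \le d$, all $p_i$ are primes of $\widetilde F$. Their classes $g_i = [p_i]$ form a minimal zero-sum sequence $U = g_1 \cdots g_d$, and $[r_i] = -g_i \ne 0$.

The $r_i$ are primes as well. Indeed, assume that, say, $r_1 = r_1' r_1''$ with non-units $r_1', r_1'' \in \widetilde F$. The classes of $r_1', r_1'', r_2, \ldots, r_d$ form a zero-sum sequence of length $d+1$, which splits into two nonempty zero-sum sequences. The part involving $r_2$ gives a proper divisor $r^* \in F$ of $r$ with $u_2 \mid qr^*$. This contradicts the minimality of $|r|$.

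The length set of $U(-U)$ in $\mathcal B (G)$ contains $2$ and $d$ and lies in $[2,d]$. Assume that $U(-U)$ has a factorization with length in $[3,d-1]$. It contains an atom
\[
V = \prod_{i \in A} g_i \prod_{i \in B} (-g_i) \quad \text{with} \quad A, B \subset [1,d] \ \text{and} \ |V| \ge 3 \,.
\]
The minimality of $V$ implies that $A \cap B = \emptyset$. Moreover $A \cup B \ne [1,d]$, since otherwise the cofactor of $V$ would be the atom $-V$. Replacing $V$ by $-V$ if necessary, we may suppose that $|A| \le |B|$. We set
\[
t = \prod_{i \in A} p_i \prod_{i \in B} r_i \in F \quad \text{and} \quad x = t^{-1} qr \,.
\]
Then $hq = (u_0t) x$, and $x \in \m$ because $u_i \mid x$ for $i \in [1,d] \setminus (A \cup B)$.

Suppose that $u_0t$ is a product of $n > |A|$ elements of $\m$. In $\widetilde F$, the element $\prod_{i \in A} p_i$ divides the product of $|A|$ of them. The product of the remaining ones divides $u_0 \prod_{i \in B} r_i$, and hence it divides $h$. This shows that $\nu (u_0t) \le 1 + |A| \le 1 + |V|/2$.

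The classes of the prime factors of $x$ form the sequence $(-V) \prod_{i \in [1,d] \setminus (A \cup B)} g_i (-g_i)$, which consists of $2d-|V|$ nonzero terms. It is not a product of zero-sum sequences of length two, since the same would then be true of $-V$. Thus $\nu (x) < d - |V|/2$. We arrive at $\min \mathsf L (hq) \le \nu (u_0t) + \nu (x) < d+1$, a contradiction.
\end{proof}

The following lower bound does not need the Krull property. The prime element in its proof plays the role that the sequence $0$ has in the proof of \cite[Theorem 5.5]{GYZ}.

\begin{proposition} \label{4.3}
Let $F$ be a {\rm BF}-monoid with $0 < \mathsf c (F) < \infty$ that has a prime element. Then there is a conductor submonoid $H \subset F$ with $\mathsf c (H) \ge \mathsf c (F) + 2$.
\end{proposition}

\begin{proof}
We may assume that $F$ is reduced. By Lemma \ref{2.1}, $F$ has a Betti element $b$ with an $\mathcal R$-class $K$ such that $\mu (K) \ge \mathsf c (F)$. Let $p \in F$ be prime. Then $p \nmid b$, since otherwise $p$ would occur in all factorizations of $b$. Let $S \subset \mathcal A (F)$ be the set of atoms occurring in members of $K$. Every factorization of $b$ in $F$ that involves an element of $S$ belongs to $K$. We set $\m = pF \cup SF$ and $H = \m \cup \{1\}$. Then $H$ is a BF-monoid and $S \cup \{p\} \subset \mathcal A (H)$.

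We split a factorization of $b$ in $F$ that is not in $K$ into two nonempty parts, with products $g$ and $g'$. If an element of $S$ divided $g$ or $g'$, then this factorization would share an atom with a member of $K$. Hence $g, g' \notin \m$. As $p$ is prime, it follows that $pg$ and $pg'$ are atoms of $H$. So $2 \in \mathsf L_H (p^2b)$, and clearly $\mu (K) + 2 \in \mathsf L_H (p^2b)$.

Consider a factorization $p^2b = \prod_{i=1}^n (p^{k_i} b_i)$ in $H$, where $n \ge 3$ and $b = b_1 \cdots b_n$. Some $k_i$ is zero, and then $b_i \in SF$. Thus $b_1 \cdots b_n$ can be refined to a member of $K$. So each of the atoms $p^{k_j}b_j$ is a product of elements of $S \cup \{p\}$, and hence it lies in $S \cup \{p\}$. Therefore $n \ge \mu (K) + 2$. Now \eqref{dist} shows that $\mathsf c (H) \ge \mu (K) + 2$.
\end{proof}

\begin{theorem} \label{4.4}
Let $F \ne F^{\times}$ be a Krull monoid with finite class group $G$.
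\begin{enumerate}
\item Every conductor submonoid $H \subset F$ satisfies $\mathsf c (H) \le \mathsf D (G) + 2$.

\item Suppose that every class contains a prime divisor. Then $F$ has a conductor submonoid $H$ with $\mathsf c (H) = \mathsf D (G) + 2$ if and only if $G$ is cyclic or an elementary $2$-group.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Since $\omega (F) \le d = \mathsf D (G)$, this follows from Lemmas \ref{2.1}, \ref{3.3}, and \ref{4.1}.

2. A prime divisor in the zero class gives a prime element $p$ of $F$. If $|G|=1$, then $H = F^{\times} \cup p^2F$ has $\mathsf L (p^6) = \{2,3\}$, whence $\mathsf c (H) = 3 = d+2$. If $|G|=2$, then $\mathsf c (F) = 2 = d$, and Proposition \ref{4.3} applies.

Let $|G| \ge 3$, so that $d \ge 3$. It is known that $\mathsf c (F) = \mathsf c (\mathcal B (G)) \le d$, with equality if and only if $G$ is cyclic or an elementary $2$-group (\cite[Theorem 6.4.7]{GHK}; see also \cite[Theorem A and Proposition 2.1]{GZ}). For these groups, Proposition \ref{4.3} provides the required $H$. Conversely, suppose that $\mathsf c (H) = d+2$, where we may assume that $H$ is reduced. By Lemma \ref{2.1}, some Betti element has an $\mathcal R$-class $R$ with $\mu (R) \ge d+2$, and $R$ is not separated by Lemma \ref{4.1}. Lemma \ref{3.3} yields $h \in \mathcal A (H)$ and $q \in \mathcal A (F) \cup F^{\times}$ with $\min \mathsf L (hq) \ge d+1$. In particular, $q$ is not a unit. By Lemma \ref{4.2} and \eqref{dist} we get $\mathsf c (\mathcal B (G)) \ge d$, whence $G$ is of the asserted form.
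\end{proof}

In the situation of Theorem \ref{4.4}.2 with $|G| \ge 3$, the maximum of $\mathsf c (H)$ over all conductor submonoids lies between $\mathsf c (F)+2$ and $\mathsf D (G)+2$. We do not know whether it equals $\mathsf c (F)+2$ for all groups.

\begin{corollary} \label{4.5}
Let $D$ be a local domain with maximal ideal $\mathfrak n \ne \{0\}$. If $(\mathfrak n : \mathfrak n)$ is a Krull domain with finite class group $G$, then $\mathsf c (D) \le \mathsf D (G) + 2$.
\end{corollary}

\begin{proof}
The monoid $D \setminus \{0\}$ is a conductor submonoid of the Krull monoid $(\mathfrak n : \mathfrak n) \setminus \{0\}$.
\end{proof}

\section{The monotone catenary degree} \label{5}

We return to factorial monoids $F$. If $F_{\red}$ is finitely generated, then conductor submonoids of $F$ are C-monoids (\cite[Theorem 3.5]{GYZ}), but they need not be finitely generated. Foroutan \cite{Fo} proved that finitely generated monoids have finite monotone catenary degree. In C-monoids there are chains with bounded distances that are monotone apart from the first and the last step \cite{FG}, but the monotone catenary degree can be infinite (see \cite{GR} for a discussion). So these results do not decide \cite[Conjecture 5.4]{GYZ}.

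Until Theorem \ref{5.4}, let $F = \mathcal F (P)$ with $|P| = s \in \N$, and let $H \subset F$ be a conductor submonoid. The first lemma is a convenient form of the gap absorbing property (\cite[Theorem 3.8]{GYZ}) and of its consequences for lengths obtained in \cite{CGL}. We give a direct proof.

\begin{lemma} \label{5.1}
Let $k \in \N$ and $b \in \m^k$. If $b$ is a product of $k$ elements of $F \setminus \m^2$, then $k \in \mathsf L (b)$. This applies in particular if $b$ divides an element $a \in \m$ with $\min \mathsf L (a) \le k$.
\end{lemma}

\begin{proof}
Let $b = b_1 \cdots b_k$ with $b_1, \ldots, b_k \in F \setminus \m^2$. We choose $x_1, \ldots, x_k \in \m$ with product $b$ such that $\sum_{i=1}^k \sum_{p \in P} |\mathsf v_p (x_i) - \mathsf v_p (b_i)|$ is minimal. Assume that some $x_i$ lies in $\m^2$. Then $x_i \nmid b_i$, so there are $p \in P$ and $j \in [1,k]$ with $\mathsf v_p (x_i) > \mathsf v_p (b_i)$ and $\mathsf v_p (x_j) < \mathsf v_p (b_j)$. By Lemma \ref{3.1} we have $p^{-1}x_i \in \m$, and moving $p$ from $x_i$ to $x_j$ decreases the sum, a contradiction. Hence all $x_i$ are atoms. For the last statement, note that $F \setminus \m^2$ contains $1$ and all divisors of atoms of $H$.
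\end{proof}

By Dickson's Lemma (\cite[Theorem 1.5.3]{GHK}), there is an integer $\beta \ge s$ such that the $s$-ideals $\m$ and $\m^2$ are generated by divisors of $\prod_{p \in P} p^{\beta}$. For $x \in F$ we set $x^{\flat} = \gcd \bigl( x, \prod_{p \in P} p^{\beta} \bigr)$. Then $x$ lies in $\m$ (resp. in $\m^2$, resp. in $\mathcal A (H)$) if and only if $x^{\flat}$ does. Let $T$ be the finite set of atoms $t \in \mathcal A (H)$ with $t = t^{\flat}$.

For $p \in P$, we call an atom of $H$ {\it $p$-large} if it is divisible by $p^{\beta}$. If a power of $p$ lies in $\m$, then some power lies in $\m^2$, and hence $p^{\beta} \in \m^2$. Therefore,
\begin{equation} \label{large}
\text{if there is a $p$-large atom, then no power of $p$ lies in $\m$.}
\end{equation}
For $z = u_1 \cdots u_k \in \mathsf Z (H)$, let $J (z)$ be the set of all $p \in P$ for which some $u_i$ is $p$-large, and let
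\[
z^{\flat} = u_1^{\flat} \cdots u_k^{\flat} \in \mathcal F (T) \subset \mathsf Z (H) \quad \text{and} \quad e (z) = \pi (z) \, \pi (z^{\flat})^{-1} \in \mathcal F (J (z)) \subset F \,.
\]
We have $J (z^{\flat}) = J (z)$. Conversely, let $\zeta \in \mathcal F (T)$ and $e \in \mathcal F (J (\zeta))$. The factorizations $z$ with $(z^{\flat}, e (z)) = (\zeta, e)$ are precisely those that arise from $\zeta$ by multiplying each prime factor $p$ of $e$, counted with multiplicity, into some $p$-large atom. Moving one prime factor at a time, we see that
\begin{equation} \label{fibre}
\text{factorizations with the same pair $(z^{\flat}, e (z))$ are joined by a $2$-chain of constant length.}
\end{equation}

We now use a variant of the monoid of equal-length relations (see \cite{BGG}), namely
\[
M = \bigl\{ (\zeta, e, \zeta', e') \in \bigl( \mathcal F (T) \times F \bigr)^2 \colon |\zeta| = |\zeta'| \ \text{and} \ \pi (\zeta) e = \pi (\zeta') e' \bigr\} \,.
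\]
It is a saturated submonoid of a finitely generated free abelian monoid. Hence it has a finite generating set $\Omega$, again by Dickson's Lemma. Let $\lambda \in \N$ be an upper bound for the lengths of all components of all elements of $\Omega$. For $B \in \N_0$ we set $N_B = 2s + \lambda (B+s)$.

\begin{lemma} \label{5.2}
Let $a \in \m$, $k \in \N$, and $z, z' \in \mathsf Z_k (a)$. Suppose that at most $B$ prime factors of $e (z')$, counted with multiplicity, lie outside $J (z)$. Then $z$ and $z'$ are joined by an $N_B$-chain in $\mathsf Z_k (a)$.
\end{lemma}

\begin{proof}
Let $J = J (z)$, and let $\xi \in \mathcal F (T)$ be a divisor of $z^{\flat}$ with $|\xi| \le s$ and $J (\xi) = J$. We write $(z^{\flat}, e (z), z'^{\flat}, e (z')) \in M$ as a product of elements of $\Omega$. There are at most $s$ factors whose first components have a product divisible by $\xi$, and at most $B$ factors have a fourth component outside $\mathcal F (J)$. Combining all these factors into a single one with index $0$, we obtain
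\[
(z^{\flat}, e (z), z'^{\flat}, e (z')) = \prod_{i=0}^n (\zeta_i, e_i, \zeta_i', e_i') \,.
\]
Here $\xi \mid \zeta_0$ in $\mathcal F (T)$ and $|\zeta_0| = |\zeta_0'| \le \lambda (B+s)$, while for $i \in [1,n]$ the $i$th factor lies in $\Omega$ and $e_i' \in \mathcal F (J)$. For $j \in [0,n]$ we set
\[
\eta_j = \zeta_0 \, \zeta_1' \cdots \zeta_j' \, \zeta_{j+1} \cdots \zeta_n \quad \text{and} \quad f_j = e_0 \, e_1' \cdots e_j' \, e_{j+1} \cdots e_n \,.
\]
Then $|\eta_j| = k$, $\pi (\eta_j) f_j = a$, $\xi \mid \eta_j$, and $f_j \in \mathcal F (J)$. Multiplying each prime factor $p$ of $f_j$ into a $p$-large atom of $\xi$, we turn $\eta_j$ into a factorization $z_j \in \mathsf Z_k (a)$ with $\mathsf d (z_j, \eta_j) \le s$. In the same way, there is $z_{n+1} \in \mathsf Z_k (a)$ with $z_{n+1}^{\flat} = z'^{\flat}$, $e (z_{n+1}) = e (z')$, and $\mathsf d (z_{n+1}, z'^{\flat}) \le s$.

We have $\mathsf d (\eta_{j-1}, \eta_j) \le \lambda$ for $j \in [1,n]$ and $\mathsf d (\eta_n, z'^{\flat}) \le \lambda (B+s)$. So $z_0, \ldots, z_{n+1}$ is an $N_B$-chain. By \eqref{fibre}, we can join $z$ to $z_0$ and $z_{n+1}$ to $z'$.
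\end{proof}

The next result holds for every $H$. It shows that only the $s$ smallest lengths of an element can make the equal catenary degree infinite.

\begin{proposition} \label{5.3}
There is an $N \in \N$ such that, for all $a \in \m$ and all $k \ge \min \mathsf L (a) + s$, any two factorizations $z, z' \in \mathsf Z_k (a)$ are joined by an $N$-chain in $\mathsf Z_k (a)$.
\end{proposition}

\begin{proof}
We set $B = 2 \beta \lambda |\Omega|$ and $N = N_B$. Since $\mathsf d (z,z') \le k$ and $N \ge B$, we may assume that $k > B$. We write
\[
(z^{\flat}, e (z), z'^{\flat}, e (z')) = \prod_{\rho \in \Omega} \rho^{n_{\rho}}
\]
and call $\rho$ {\it frequent} if $n_{\rho} \ge 2 \beta$. The other generators contribute at most $B$ to the length of each component. In particular, some $t \in T$ occurs in the first component of a frequent generator. Let $E \subset P$ be the set of primes that divide the second or the fourth component of a frequent generator. Each of $e (z)$ and $e (z')$ has at most $B$ prime factors outside $E$. It suffices to find $z'' \in \mathsf Z_k (a)$ with $E \subset J (z'')$, because Lemma \ref{5.2} then applies to the pairs $(z'',z)$ and $(z'',z')$.

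In the above product we interchange the first two components with the last two in $\beta$ copies of each frequent generator. The first two components of the new product form a pair $(\eta, f)$ with $|\eta| = k$ and $\pi (\eta) f = a$. At least $\beta$ copies of each frequent generator are unchanged. So $t$ occurs at least $\beta$ times in $\eta$, and $p^{\beta} \mid f$ for all $p \in E$. As $|E| \le s \le \beta$, it follows that
\begin{equation} \label{room}
a \in \Bigl( \prod_{p \in E} t p^{\beta} \Bigr) \, \m^{k-|E|} \,.
\end{equation}

Let $p \in E$, and let $t_p \in F$ be a divisor of $t$ of minimal length such that $w_p = t_p p^{\beta} \in \m$. Since $p \in J (z) \cup J (z')$, we have $t_p \ne 1$ by \eqref{large}. Assume that $w_p = x_1x_2$ with $x_1, x_2 \in \m$. Then $x_i = t_i p^{j_i}$, where $t_1t_2 = t_p$ and $j_1+j_2 = \beta$. Thus $t_1p^{\beta}$ and $t_2p^{\beta}$ lie in $\m$. Minimality forces $t_1 = t_2 = t_p$, contrary to $t_p \ne 1$. Hence $w_p$ is a $p$-large atom.

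By \eqref{room}, the element $b = a \prod_{p \in E} w_p^{-1}$ lies in $\m^{k-|E|}$. Since $b \mid a$ and $k - |E| \ge \min \mathsf L (a)$, Lemma \ref{5.1} provides a factorization of $b$ of length $k-|E|$. Together with the atoms $w_p$, it forms the required $z''$.
\end{proof}

\begin{theorem} \label{5.4}
Let $F = F^{\times} \times \mathcal F (P)$ be a factorial monoid with $|P| = s \in \N$. For a conductor submonoid $H \subset F$, let $r (H)$ be the number of $p \in P$ such that $p^n \in H$ for some $n \in \N$. For each $r \in [0,s]$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] Every conductor submonoid $H \subset F$ with $r (H) = r$ satisfies $\mathsf c_{\mon} (H) < \infty$.

\item[(b)] $r \in \{0, s-1, s\}$.
\end{enumerate}
In particular, all conductor submonoids of $F$ have finite monotone catenary degree if and only if $s \le 2$.
\end{theorem}

\begin{proof}
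(b) $\Longrightarrow$ (a) We may assume that $H$ is reduced. Since $\mathsf c (H) \le 3$, the inequality \eqref{dist} shows that for every $a \in H$ and every $k$ with $\min \mathsf L (a) \le k < \max \mathsf L (a)$ there are factorizations of $a$ of lengths $k$ and $k+1$ at distance three. Hence $\mathsf c_{\mon} (H) \le \max \{3, \mathsf c_{\eq} (H)\}$, as in \cite[Corollary 5.3]{GYZ}.

Next we remove the units. The monoid $H_0 = H \cap \mathcal F (P)$ is a conductor submonoid of $\mathcal F (P)$ with $r (H_0) = r$ and $\mathcal A (H) = F^{\times} \mathcal A (H_0)$. Let $\varepsilon \in F^{\times}$ and $a_0 \in H_0 \setminus \{1\}$. Deleting units maps factorizations of $\varepsilon a_0$ in $H$ to factorizations of $a_0$ in $H_0$. Two factorizations with the same image are joined by a $2$-chain of constant length, obtained by collecting all units in one atom. Any $N$-chain for $a_0$ lifts to an $(N+2)$-chain for $\varepsilon a_0$ if one atom of each term is multiplied by $\varepsilon$. Thus $\mathsf c_{\eq} (H) \le \mathsf c_{\eq} (H_0) + 2$, and we may assume that $F = \mathcal F (P)$. Let $a \in \m$ and $z, z' \in \mathsf Z_k (a)$.

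\smallskip
\noindent
CASE 1: $r \ge s-1$.

By \eqref{large}, the set $J (z) \cup J (z')$ has at most one element. By symmetry we may suppose that $J (z') \subset J (z)$. Then Lemma \ref{5.2} joins $z$ and $z'$ by an $N_0$-chain in $\mathsf Z_k (a)$.

\smallskip
\noindent
CASE 2: $r = 0$.

The element $a = \prod_{p \in P} p^{\mathsf v_p (a)}$ is a product of $s$ elements of $F \setminus \m$. So either $a \notin \m^s$, or $s \in \mathsf L (a)$ by Lemma \ref{5.1}. In both cases $\min \mathsf L (a) \le s$. If $k \ge 2s$, then Proposition \ref{5.3} applies, and otherwise $\mathsf d (z,z') < 2s$.

\smallskip
(a) $\Longrightarrow$ (b) Suppose that $1 \le r \le s-2$. We choose distinct primes $v, x, y \in P$ and a set $Q \subset P \setminus \{v,x,y\}$ with $|Q| = r-1$. We define
\[
\m = v^2F \cup xyF \cup vx^2F \cup vy^2F \cup QF \quad \text{and} \quad H = \m \cup F^{\times} \,.
\]
Then $r (H) = r$. We show that $\mathsf c_{\eq} (H) = \infty$, and for this we may assume that $F^{\times} = \{1\}$. An element $v^h x^i y^j$ lies in $\m^2$ if and only if it is divisible by one of
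\[
v^4, \quad v^3x^2, \quad v^3y^2, \quad v^2xy, \quad v^2x^4, \quad v^2y^4, \quad vx^3y, \quad vxy^3, \quad x^2y^2 \,.
\]
Hence $v^3x$, $v^3y$, $vx^m$, and $vy^m$, for $m \ge 2$, are atoms. Moreover, every atom $v^h x^i y^j$ satisfies $h \le 3$ and has the following properties.
\begin{enumerate}
\item[(i)] If $h=3$, then $i+j \le 1$.

\item[(ii)] If $h=2$, then $i+j \le 3$.

\item[(iii)] If $h=1$ and $i+j \ge 4$, then $i=0$ or $j=0$.
\end{enumerate}
Let $m \ge 6$ and $a = v^{3m+1} x^m y^m$. Then
\[
z = (vx^m) \, (v^3y)^m \quad \text{and} \quad z' = (vy^m) \, (v^3x)^m
\]
are factorizations of $a$ of length $m+1$, and $\mathsf d (z,z') = m+1$.

Consider an arbitrary factorization of $a$ of length $m+1$. The exponents of $v$ in its atoms are at most $3$ and add up to $3(m+1)-2$. So they are $2, 2, 3, \ldots, 3$ or $1, 3, \ldots, 3$. In the first case, (i) and (ii) give $2m \le 6 + (m-1)$, contrary to $m \ge 6$. In the second case, (i) shows that the atom $vx^iy^j$ has $i+j \ge m$, and by (iii) it equals $vx^m$ or $vy^m$. By (i) again, the other $m$ atoms are then all equal to $v^3y$, resp. to $v^3x$. Thus $\mathsf Z_{m+1} (a) = \{z,z'\}$, and $\mathsf c_{\mon} (H) \ge \mathsf c_{\eq} (H) \ge m+1$ for every $m \ge 6$.

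\smallskip
The last assertion follows because $[0,s] = \{0, s-1, s\}$ if and only if $s \le 2$.
\end{proof}

\end{document}
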